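\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}_1}
\newcommand{\ITheta}{\mathring{\Theta}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hth}{\hat{\theta}}

\title{A short proof of the $L^1$ Wasserstein bound for general M-estimators, and removal of the logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bachoc and Fathi showed that a smooth M-estimator is as close to Gaussian, in $L^1$ Wasserstein distance, as the normalized gradient of its criterion, up to an error of order $n^{-1/2}$ times a power of $\log n$. Their theorem requires neither independence nor convexity. We give a one-page proof, in which the estimator is rounded to a finite grid and located there by two inequalities. A few additional lines remove the logarithm under the same assumptions. The resulting order $n^{-1/2}$ is optimal.
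\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the proof of a quantitative central limit theorem for minimizers of random functions, due to Bachoc and Fathi \cite[Theorem 1]{BF}. Let $\Theta\subset\R^p$ be compact. For each sample size $n$, let $M_n:\Theta\to\R$ be a random criterion, and let $\hth_n$ be any measurable choice of
\begin{equation}\label{eq:estimator}
\hth_n\in\operatorname*{argmin}_{\theta\in\Theta}M_n(\theta).
\end{equation}
Negative log-likelihoods and cross validation scores are typical criteria. The theorem concerns the fluctuations of $\hth_n$ around a deterministic target $\theta_{0,n}$. It reduces their normal approximation in $L^1$ Wasserstein distance to that of the explicit vector $\sqrt n\,\nabla M_n(\theta_{0,n})$, at a cost of order $(\log n)^C/\sqrt n$.

Rates of normal approximation for M-estimators have a long history. For a real parameter, bounds in Kolmogorov distance go back to Michel and Pfanzagl \cite{MP} and Pfanzagl \cite{Pf71}, and were extended to Markov chains in \cite{HLP}. Multivariate bounds over convex sets are given in \cite{SZ}. For maximum likelihood, \cite{AR} treats the bounded Wasserstein distance. Wasserstein bounds of order $n^{-1/2}$ are obtained for i.i.d.\ data in \cite{AG}, but they involve moments of the estimator. Strongly convex problems in growing dimension are studied in \cite{Lo}. The deterministic inequalities of \cite{Ku} produce a critical point near the target and linearize it; for a non-convex criterion, one must still show that the global minimizer is this point. In the generality of \cite{BF}, we know of no proof besides the original one.

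Let us describe what is simplified. The original proof rests on six lemmas \cite[Lemmas 2--7]{BF}: uniform deviation inequalities for $M_n$ and for $\nabla M_n$, a consistency estimate, local lower bounds on the expected Hessian and on the expected gradient, and a tail bound for $\hth_n$. The tail bound is then turned into second and fourth moment bounds by tuning two logarithmic exponents.

Instead of extending concentration from a grid to the whole parameter space, we move the estimator to the grid. A grid point next to $\hth_n$ nearly minimizes $M_n$, so it lies in a fixed small ball around the target. It is then nearly critical, so it lies within $O(\log n/\sqrt n)$ of the target. All this happens on one event, whose complement has probability $O(1/n)$ and can be discarded. No uniform deviation inequality is needed, nor any tail function or moment of the estimator. A single Taylor inequality does the remaining work: we use it once in expectation and once at $\hth_n$. This proves the theorem of \cite{BF}, which is Theorem~\ref{thm:BF} below. Substituting the resulting estimate back into the Taylor inequality removes the logarithm (Theorem~\ref{thm:sharp}). To our knowledge, this improvement is new.

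The tools are classical. We keep from \cite{BF} the coupling of the estimator with the gradient, the use of a covering and a union bound, and the Taylor expansion of the gradient. Coverings and Taylor expansions already appear in the work of Wald \cite{Wa} and Cram\'er \cite{Cr} respectively, and rounding an estimator recalls Le Cam's discretization device \cite[Section 5.7]{vdV}. For Theorem~\ref{thm:sharp}, we compare the estimation error with the gradient on a good event, as is done for convex losses in \cite{ZDW}, and we use repeated substitution, which is customary in stochastic expansions such as \cite{Pf73}. No result from these references is used in the proofs of the two theorems.

Section~\ref{sec:general} contains the assumptions and the theorems, and Section~\ref{sec:applications} records the consequences for the examples of \cite{BF}. The proofs are in Appendix~\ref{app:proofs}. Numbered statements of \cite{BF} refer to its arXiv version of November 2021.

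\section{General bounds}\label{sec:general}

We write $|\cdot|$ for the Euclidean norm and for the associated operator norm, $\lambda_{\min}$ for the smallest eigenvalue, $B(x,r)$ for a closed ball, and $\ITheta$ for the interior of $\Theta$. Partial derivatives in $\theta$ are denoted by $\partial_j,\partial_{jk},\partial_{jk\ell}$. The letters $c$ and $C$ stand for positive finite constants that do not depend on $n$ and may change from line to line.

\subsection{Technical conditions}

The conditions below are those of \cite{BF}, with the same numbering. The first one provides the grid.

\begin{condition}\label{c:cover}
For every $0<\epsilon\le c$, there is a set $S\subset\Theta$ of at most $C\epsilon^{-p}$ points with the following property. Each $\theta\in\Theta$ is within distance $\epsilon$ of some $s\in S$ such that the open segment $(\theta,s)$ lies in $\ITheta$.
\end{condition}

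The second one concerns regularity. We omit the requirement in \cite{BF} that derivatives commute with expectations, since we do not use it. We make explicit the continuity up to the boundary, which is used tacitly there (see Remark~\ref{rem:continuity}).

\begin{condition}\label{c:smooth}
Almost surely, $M_n$ is continuous on $\Theta$ and three times differentiable on $\ITheta$. The value of $M_n$ at each point of $\Theta$ is integrable, and so are its partial derivatives up to order three at each point of $\ITheta$.
\end{condition}

Next come concentration at fixed points and a rough global bound on two derivatives.

\begin{condition}\label{c:conc}
There is a constant $c'>0$ such that, for $0<t\le c'$,
\[
\sup_{\theta\in\Theta}\Prob\big(|M_n(\theta)-\E M_n(\theta)|\ge t\big)\le Ce^{-cnt^2},
\qquad
\sup_{\theta\in\ITheta}\Prob\big(|\nabla M_n(\theta)-\E\nabla M_n(\theta)|\ge t\big)\le Ce^{-cnt^2}.
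\]
\end{condition}

\begin{condition}\label{c:rough}
There is a constant $C'$ such that, for $K\ge C'$,
\[
\Prob\Big(\sup_{\ITheta}|\nabla M_n|\ge K\Big)\le Cne^{-cK},
\qquad
\Prob\Big(\sup_{\ITheta}\max_{j,k}|\partial_{jk}M_n|\ge K\Big)\le Cne^{-cK}.
\]
\end{condition}

The two following conditions control the coefficients of a Taylor expansion.

\begin{condition}\label{c:moment}
For all $\theta\in\ITheta$ and all $j,k,\ell$,
\[
\E|\nabla M_n(\theta)|\le C,\qquad
\E|\partial_{jk}M_n(\theta)|\le C,\qquad
\E\Big(\sup_{\ITheta}|\partial_{jk\ell}M_n|^2\Big)\le C.
\]
\end{condition}

\begin{condition}\label{c:var}
For all $\theta\in\ITheta$ and all $j,k$, the variances of $\partial_jM_n(\theta)$ and $\partial_{jk}M_n(\theta)$ are at most $C/n$.
\end{condition}

The target is an interior, well-separated minimizer of the expected criterion.

\begin{condition}\label{c:ident}
There are deterministic points $\theta_{0,n}$ and a constant $c_0>0$ such that $B(\theta_{0,n},c_0)\subset\ITheta$ and $\E\nabla M_n(\theta_{0,n})=0$. For each $0<r<c_0$, there is a constant $c_r>0$ such that, for $n$ large enough,
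\[
\E M_n(\theta)-\E M_n(\theta_{0,n})\ge c_r
\quad\text{for all $\theta\in\Theta$ with $|\theta-\theta_{0,n}|\ge r$.}
\]
\end{condition}

The last two conditions rule out degeneracy of the matrices
\[
\bar H_{n,0}=\E\nabla^2M_n(\theta_{0,n}),\qquad
\bar C_{n,0}=\operatorname{Cov}\big(\sqrt n\,\nabla M_n(\theta_{0,n})\big).
\]

\begin{condition}\label{c:hess}
There is a constant $\lambda>0$ such that $\lambda_{\min}(\bar H_{n,0})\ge\lambda$ for $n$ large enough.
\end{condition}

\begin{condition}\label{c:cov}
For $n$ large enough, $\lambda_{\min}(\bar C_{n,0})\ge c$.
\end{condition}

\subsection{Reduction to the normalized gradient}

The $L^1$ Wasserstein distance between the laws of $U$ and $V$ is $\W(U,V)=\sup_f|\E f(U)-\E f(V)|$, where $f$ ranges over the $1$-Lipschitz functions from $\R^p$ to $\R$. Let $Z$ be a standard Gaussian vector in $\R^p$, and set
\[
U_n=\bar C_{n,0}^{-1/2}\bar H_{n,0}\sqrt n\,(\hth_n-\theta_{0,n}),
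\qquad
V_n=\bar C_{n,0}^{-1/2}\sqrt n\,\nabla M_n(\theta_{0,n}).
\]
The first statement is \cite[Theorem 1]{BF}, in which the exponent of the logarithm was left unspecified.

\begin{theorem}[Bachoc and Fathi]\label{thm:BF}
Under Conditions~\ref{c:cover} to~\ref{c:cov}, with $\hth_n$ as in \eqref{eq:estimator}, we have for $n$ large enough
\[
\W(U_n,Z)\le\W(V_n,Z)+C\,\frac{(\log n)^2}{\sqrt n}.
\]
\end{theorem}

The second statement is the improvement. Its proof continues that of Theorem~\ref{thm:BF}.

\begin{theorem}\label{thm:sharp}
Under the same assumptions, for $n$ large enough, $\E|U_n+V_n|\le C/\sqrt n$ and
\[
\W(U_n,Z)\le\W(V_n,Z)+\frac{C}{\sqrt n}.
\]
\end{theorem}

\begin{remark}
The order $n^{-1/2}$ is optimal. Take $\Theta=[-1,1]$ and $M_n(\theta)=e^\theta-\theta-\theta Z/\sqrt n$. The conditions hold with $\theta_{0,n}=0$ and $\bar H_{n,0}=\bar C_{n,0}=1$. Here $V_n=-Z$, so $\W(V_n,Z)=0$. When $|Z|\le\sqrt n/2$, we have $\hth_n=\log(1+Z/\sqrt n)$. Expanding the logarithm gives $\W(U_n,Z)\ge|\E U_n|=(1/2+o(1))/\sqrt n$.
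\end{remark}

\begin{remark}\label{rem:continuity}
Continuity on $\Theta$ enters the proof of \cite[Lemma 2]{BF} through the mean value theorem, on segments that may end on the boundary. Theorem~\ref{thm:BF} is false without it. Indeed, let $\Theta$ be the closed unit disc, and start from the criterion $|\theta|^2/2-\theta^\top Z/\sqrt n$. Modify it at one uniformly chosen point of the unit circle, so that this point becomes the unique minimizer. The value at any fixed $\theta$ is almost surely unchanged, so all the other assumptions hold and $V_n=-Z$. However, $|U_n|=\sqrt n$.
\end{remark}

\section{Applications}\label{sec:applications}

Bachoc and Fathi apply their theorem to averages of independent functions, to logistic regression, and to cross validation for the covariance parameters of Gaussian processes \cite[Theorems 2--4]{BF}. In each case, they verify Conditions~\ref{c:cover} to~\ref{c:cov} and bound $\W(V_n,Z)$ by $C/\sqrt n$. The logarithm in their conclusions thus comes only from the general theorem. Combining their verifications, which we do not repeat, with Theorem~\ref{thm:sharp} gives
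\[
\W(U_n,Z)\le\frac{C}{\sqrt n}
\]
in all three settings, the criterion being understood to be continuous on $\Theta$.

\appendix

\section{Proofs for Section~\ref{sec:general}}\label{app:proofs}

Throughout, Conditions~\ref{c:cover} to~\ref{c:cov} hold, $n$ is large enough, and null sets are ignored. We translate the parameter so that $\theta_{0,n}=0$, and write $M,\hth,H$ for $M_n,\hth_n,\bar H_{n,0}$. Let $m(\theta)=\E M(\theta)$ and $g(\theta)=\E\nabla M(\theta)$, and set
\[
G=\nabla M(0),\qquad
A=|\nabla^2M(0)-H|,\qquad
T=p^{3/2}\max_{j,k,\ell}\sup_{\ITheta}|\partial_{jk\ell}M|,\qquad
R=|H\hth+G|.
\]
Conditions~\ref{c:moment} to~\ref{c:ident} give
\begin{equation}\label{eq:moments}
|H|\le C,\qquad \E G=0,\qquad \E|G|^2\le C/n,\qquad \E A^2\le C/n,\qquad \E T^2\le C.
\end{equation}
The Hessian of $M$ is $T$-Lipschitz on $B(0,c_0)$, so
\begin{equation}\label{eq:taylor}
|\nabla M(\theta)-G-\nabla^2M(0)\theta|\le T|\theta|^2\qquad\text{for }|\theta|\le c_0.
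\end{equation}
Taking expectations yields $|g(\theta)-H\theta|\le\E(T)|\theta|^2$. Fix a constant $0<r\le c_0/2$ such that $r\,\E T\le\lambda/2$ for all $n$. Then, by Condition~\ref{c:hess},
\begin{equation}\label{eq:slope}
|g(\theta)|\ge\lambda|\theta|/2\qquad\text{for }|\theta|\le r.
\end{equation}

\begin{lemma}\label{lem:round}
Let $\delta=\log n/\sqrt n$. There is an event $\Omega$ with $\Prob(\Omega^c)\le C/n$ on which
\[
|G|\le\delta,\qquad |\hth|\le C\delta,\qquad R\le A|\hth|+T|\hth|^2.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Let $S$ be the set given by Condition~\ref{c:cover} for $\epsilon=n^{-2}$, with the point $0$ added. Let $\Omega$ be the event that
\begin{itemize}
\item[(a)] $|\nabla M|\le n$ and $|\nabla^2M|\le pn$ on $\ITheta$;
\item[(b)] $|M-m|\le\delta$ on $S$, and $|\nabla M-g|\le\delta$ on $S\cap\ITheta$.
\end{itemize}
By Conditions~\ref{c:conc} and~\ref{c:rough} and a union bound,
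\[
\Prob(\Omega^c)\le Cne^{-cn}+Cn^{2p}e^{-c(\log n)^2}\le C/n.
\]
We now work on $\Omega$. The bound $|G|\le\delta$ is (b) at the point $0$. Choose $s\in S$ with $|s-\hth|\le n^{-2}$ and $(\hth,s)\subset\ITheta$.

First, $s$ nearly minimizes $M$. Indeed, (a) and the mean value theorem give $M(s)\le M(\hth)+1/n\le M(0)+\delta$. Hence, by (b),
\[
m(s)-m(0)\le3\delta<c_r,
\]
and Condition~\ref{c:ident} forces $|s|<r$.

Second, $s$ is nearly critical. Indeed, $s$ and $\hth$ now lie in $B(0,2r)\subset\ITheta$, so $\nabla M(\hth)=0$, and (a) gives $|\nabla M(s)|\le p/n\le\delta$. Hence, by \eqref{eq:slope} and (b),
\[
\lambda|s|/2\le|g(s)|\le2\delta.
\]
Thus $|\hth|\le4\delta/\lambda+n^{-2}\le C\delta$. The bound on $R$ follows from \eqref{eq:taylor} at $\theta=\hth$, where $\nabla M$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BF}]
The law of $Z$ is symmetric, so $\W(-V_n,Z)=\W(V_n,Z)$. By the triangle inequality and Condition~\ref{c:cov},
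\begin{equation}\label{eq:coupling}
\W(U_n,Z)-\W(V_n,Z)\le\E|U_n+V_n|\le C\sqrt n\,\E R.
\end{equation}
Since $H$ and the diameter of $\Theta$ are bounded, we always have $R\le C+|G|$. Therefore, by the Cauchy--Schwarz inequality and \eqref{eq:moments},
\begin{equation}\label{eq:bad}
\E(R\one_{\Omega^c})\le C\,\Prob(\Omega^c)+\big(\E|G|^2\,\Prob(\Omega^c)\big)^{1/2}\le C/n.
\end{equation}
Lemma~\ref{lem:round} and \eqref{eq:moments} give $\E(R\one_\Omega)\le C\delta\,\E A+C\delta^2\,\E T\le C\delta^2$. So $\E R\le C(\log n)^2/n$, and \eqref{eq:coupling} proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Write $\|Y\|_q=(\E(|Y|^q\one_\Omega))^{1/q}$. By \eqref{eq:coupling} and \eqref{eq:bad}, it suffices to prove $\|R\|_1\le C/n$. Lemma~\ref{lem:round}, \eqref{eq:moments} and Condition~\ref{c:conc} give
\[
\|R\|_2\le C\delta\|A\|_2+C\delta^2\|T\|_2\le C\delta^2,
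\qquad
\|G\|_4^4\le\int_0^\delta4t^3\,Ce^{-cnt^2}\,dt\le\frac{C}{n^2}.
\]
We have $\lambda|\hth|\le|H\hth|\le|G|+R$. Multiplying by $2\lambda|\hth|$ and using $2\lambda|\hth||G|\le\lambda^2|\hth|^2+|G|^2$, we obtain $\lambda^2|\hth|^2\le|G|^2+2\lambda|\hth|R$. Since $|\hth|\le C\delta$ on $\Omega$, it follows that
\[
\lambda^2\|\hth\|_4^2\le\|G\|_4^2+C\delta\|R\|_2\le C/n+C\delta^3\le C/n.
\]
Finally, Lemma~\ref{lem:round}, the Cauchy--Schwarz inequality and \eqref{eq:moments} yield
\[
\|R\|_1\le\|A\|_2\|\hth\|_4+\|T\|_2\|\hth\|_4^2\le C/n.\qedhere
\]
\end{proof}

\begin{remark}
Exponential tails are not needed for Theorem~\ref{thm:sharp}. Conditions~\ref{c:conc} and~\ref{c:rough} serve only to bound $\Prob(\Omega^c)$ and $\|G\|_4$, and the proof of Theorem~\ref{thm:sharp} is equally valid with $\delta=n^{-1/3}$. By Markov's inequality, Condition~\ref{c:conc} may therefore be replaced by the bound $Cn^{-q/2}$, uniformly in $\theta$, on the centered moments of order $q=12p+6$ of $M_n(\theta)$ and $\nabla M_n(\theta)$. Likewise, Condition~\ref{c:rough} may be replaced by the requirement that its two suprema have bounded expectations. When $\Theta$ is convex, this requirement follows from Condition~\ref{c:moment} and the mean value theorem.
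\end{remark}

\end{document}
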